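\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}

\title[The Nilpotency Conjecture and the modified Milnor Problem]{A short proof that the Nilpotency Conjecture is equivalent to the modified Milnor Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Rong and Xu proved that the following two statements are equivalent. (i) Every finitely presented group of vanishing algebraic entropy has at most polynomial growth. (ii) A closed $n$-manifold with $\Ric\ge-(n-1)$, diameter at most $d$ and volume entropy less than some $\epsilon(n,d)>0$ has a virtually nilpotent fundamental group. We give a short proof, whose main step is an elementary argument with traces of integer matrices. It also shows, unconditionally, that under these bounds on curvature and diameter the volume entropy is either zero or at least $\epsilon(n,d)$.
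\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Gamma$ be a group with a finite generating set $S$. Throughout, $S$ is symmetric and contains $1$, so that $S^k$ is the ball of radius $k$ in the word metric. The \emph{algebraic entropy} of $(\Gamma,S)$ is
\[
h_w(\Gamma,S)=\lim_{k\to\infty}\frac{\ln|S^k|}{k}.
\]
Whether it vanishes does not depend on $S$. It does vanish if $\Gamma$ has \emph{at most polynomial growth}, that is, if $|S^k|\le k^m$ for some $m$ and all large $k$. Milnor \cite{Mi3} asked about the converse. Grigorchuk's counterexamples \cite{Gri} are not finitely presented, and to our knowledge the following version is still open.

\begin{note}{Milnor Problem 0.1}
Does every finitely presented group of vanishing algebraic entropy have at most polynomial growth?
\end{note}

For a closed Riemannian manifold $M$ with universal cover $(\tilde M,\tilde p)$, the corresponding invariant is the \emph{volume entropy} \cite{Man},
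\[
h(M)=\lim_{R\to\infty}\frac{\ln\vol B_R(\tilde p)}{R}.
\]
Chen, Rong and Xu \cite{CRX} formulated the following conjecture and related it to Milnor's question.

\begin{note}{Nilpotency Conjecture 0.2}
For all $n$ and $d>0$ there is $\epsilon(n,d)>0$ such that $\pi_1(M)$ is virtually nilpotent for every closed Riemannian $n$-manifold $M$ with
\[
\Ric_M\ge-(n-1),\qquad \diam(M)\le d,\qquad h(M)<\epsilon(n,d).
\]
\end{note}

\begin{claim}{Theorem 0.3 (\cite{CRX})}
Milnor Problem 0.1 has a positive answer if and only if Nilpotency Conjecture 0.2 is true.
\end{claim}

The aim of this paper is a short proof of Theorem 0.3. The substantial direction is ``only if''. Its proof in \cite{CRX} starts from the stability theorem of Fukaya--Yamaguchi \cite{FY} and the finiteness theorem of Kapovitch--Wilking \cite[Theorem 7]{KW}. The latter provides a normal nilpotent subgroup $N$ of $\pi_1(M)$, with finitely many possibilities both for $\pi_1(M)/N$ and for its representations on the layers of $N$. An entropy estimate of Osin \cite{Os} then controls the eigenvalues of these representations. Finally, a long rewriting of words \cite[Sections 3 and 4]{CRX} shows that $\pi_1(M)$ has polynomial growth.

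Our approach uses none of these four ingredients. We show directly that small entropy forces $N$ into the upper central series of a subgroup of finite index. Write $Z_k(\Gamma)$ for the $k$-th term of that series: $Z_0(\Gamma)=1$, and $Z_{k+1}(\Gamma)/Z_k(\Gamma)$ is the center of $\Gamma/Z_k(\Gamma)$.

\begin{claim}{Theorem 0.4}
For every $n\ge1$ there is $c(n)>0$ with the following property. Let $\Gamma$ be a group with a finite generating set $S$. Let $N$ be a normal nilpotent subgroup that is generated by $N\cap S$, and suppose that $N/[N,N]$ has torsion-free rank at most $n$. If $h_w(\Gamma,S)<c(n)$, then $N\subset Z_k(\Gamma_0)$ for some subgroup $\Gamma_0$ of finite index in $\Gamma$ and some $k$.
\end{claim}

The idea is to look at the integer matrices by which $\Gamma$ acts on $N/[N,N]$ modulo torsion. Small entropy bounds the traces of short elements. In a congruence subgroup, a bounded trace must equal the trace of the identity. This is an affine condition on the matrix, so it passes from short elements to all elements, and the congruence subgroup acts unipotently. Nothing is assumed about $\Gamma/N$, and no list of representations is needed.

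From Ricci curvature we use, besides Gromov's precompactness, the generalized Margulis lemma and the theorem of Colding--Naber on isometry groups of limit spaces. Both also underlie \cite[Theorem 7]{KW}. They yield $N$ in a page, with $h_w(\pi_1(M)/N)=0$. A positive answer to Problem 0.1 then makes $\pi_1(M)/N$ virtually nilpotent, and Theorem 0.4 carries this over to $\pi_1(M)$.

One more short lemma gives a statement that does not depend on Problem 0.1.

\begin{claim}{Theorem 0.5}
For all $n$ and $d>0$ there is $\epsilon(n,d)>0$ such that every closed $n$-manifold $M$ with $\Ric_M\ge-(n-1)$ and $\diam(M)\le d$ has either $h(M)=0$ or $h(M)\ge\epsilon(n,d)$.
\end{claim}

In \cite{CRX} this gap is obtained under additional hypotheses, for instance that the extension of $\pi_1(M)/N$ by $N$ splits, or that $\pi_1(M)/N$ satisfies a polynomial isoperimetric inequality. To our knowledge the general statement is new.

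\begin{note}{Remark 0.6}
Several ideas below are borrowed. The plan of treating $\pi_1(M)/N$ and the action on $N$ separately is that of \cite{CRX}. The construction of $N$ and the finiteness of the quotients in Section 2 are weak forms of results in \cite[Section 3]{FY} and \cite[Theorems 6 and 7(a)]{KW}; we prove them for completeness, using Busemann's metric on isometry groups \cite{Bu}. In Section 3, the words of Step 1 go back to Milnor \cite{Mi2} and are standard in the study of uniform growth (cf.\ \cite{Os}). Removing finitely many traces by passing to a subgroup of finite index is a classical device (cf.\ \cite{AN}). Step 3 is a linear case of the escape argument of Eskin--Mozes--Oh \cite{EMO}, and Step 4 is the usual proof of P.~Hall's nilpotency criterion \cite[5.2.10]{Rob}. Lemma 4.1 is a special case of a lemma of Zheng \cite{Zh}.
\end{note}

The paper is arranged as follows. Section 1 states the results that we quote. Section 2 deduces Theorem 0.3 from Theorem 0.4, which is proved in Section 3. Section 4, which is not needed for Theorem 0.3, proves Theorem 0.5.

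\section{Preliminaries}

\subsection*{a. Entropy and generating sets}

We have $h_w(\Gamma,S^k)=k\,h_w(\Gamma,S)$, and $h_w$ does not increase when $(\Gamma,S)$ is replaced by its image in a quotient. The vanishing of $h_w$ is unaffected by passing to or from a subgroup of finite index, or a quotient by a finite normal subgroup. A subgroup of index at most $q$ has coset representatives in $S^{q-1}$, so by Schreier's lemma
\begin{equation}
\text{a subgroup of index at most $q$ is generated by its elements in $S^{2q}$.}\tag{1.1}
\end{equation}

Let $M$ be a closed manifold with $\diam(M)\le d$, and let $\Gamma=\pi_1(M)$ act on $(\tilde M,\tilde p)$. Put
\[
|\gamma|=\dist(\tilde p,\gamma\tilde p),\qquad S=\{\gamma\in\Gamma:\ |\gamma|<3d\}.
\]
The next lemma is classical (cf.\ \cite{Mi1}).

\begin{claim}{Lemma 1.2}
{\rm(1.2.1)} The finite set $S$ generates $\Gamma$, and the equalities $ab=c$ that hold among elements of $S$ are defining relations.

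\noindent{\rm(1.2.2)} $d\,h(M)\le h_w(\Gamma,S)\le 3d\,h(M)$.
\end{claim}

\begin{proof}
The first part is \cite[Theorem I.8.10]{BH}, applied to the open ball $B_{3d/2}(\tilde p)$, whose translates cover $\tilde M$. The points of $S^k\tilde p$ lie in $B_{3dk}(\tilde p)$ and are centers of disjoint isometric balls of a fixed radius. This gives the upper bound in (1.2.2). For the lower bound, cut a geodesic from $\tilde p$ into $k$ pieces shorter than $d$, and move each division point by at most $d$ into $\Gamma\tilde p$. This shows that $B_{kd}(\tilde p)\subset S^k\cdot\overline{B_d(\tilde p)}$.
\end{proof}

\subsection*{b. Nilpotent groups}

We use four standard facts.

\smallskip
\noindent(1.3.1) (Wolf \cite{Wo}, Gromov \cite{Gr}) A finitely generated group has at most polynomial growth if and only if it is virtually nilpotent.

\smallskip
\noindent(1.3.2) (Fitting \cite[5.2.8]{Rob}) The product of two normal nilpotent subgroups is nilpotent.

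\smallskip
\noindent(1.3.3) (Kolchin \cite{Ko}) A subgroup of $\GL(r,\mathbb C)$ that consists of unipotent matrices is conjugate to a group of upper unitriangular matrices.

\smallskip
\noindent(1.3.4) (\cite[5.2.5]{Rob}) Let $N_1=N$ and $N_{m+1}=[N_m,N]$. Taking iterated commutators defines a surjective homomorphism $(N/N_2)^{\otimes m}\to N_m/N_{m+1}$, which commutes with all automorphisms of $N$.

\subsection*{c. Lower Ricci curvature bounds}

\begin{claim}{Theorem 1.4 (Generalized Margulis lemma; \cite[Theorem 1]{KW}, \cite[Theorem 1.1]{DSZZ})}
There are constants $\mu=\mu(n)>0$ and $C=C(n)\in\mathbb N$ such that the following holds for every closed $n$-manifold with $\Ric_M\ge-(n-1)$. Any subgroup of $\pi_1(M)$ generated by elements with $|\gamma|<\mu$ has a nilpotent subgroup of index at most $C$ and Hirsch length at most $n$.
\end{claim}

The cited theorems concern the image of $\pi_1(B_\mu(p),p)$ in $\pi_1(M,p)$, where $p$ is the projection of $\tilde p$. This image contains every $\gamma$ with $|\gamma|<\mu$, and the conclusion passes to subgroups.

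Let $M_i$ be closed $n$-manifolds with $\Ric_{M_i}\ge-(n-1)$, and let $\Gamma_i=\pi_1(M_i)$. By Gromov's precompactness and \cite[Proposition 3.6]{FY}, a subsequence of $(\tilde M_i,\tilde p_i,\Gamma_i)$ converges in the equivariant Gromov--Hausdorff sense to some $(X,x,G)$. Here $X$ is a proper metric space and $G$ is a closed subgroup of its isometry group. Write $\gamma_i\to g$ if $\gamma_iy_i\to gy$ whenever $y_i\to y$. Such limits respect products and inverses. Every $g\in G$ is a limit of elements $\gamma_i\in\Gamma_i$, and every sequence $\gamma_i\in\Gamma_i$ with $|\gamma_i|$ bounded subconverges to an element of $G$.

\begin{claim}{Theorem 1.5 (Colding--Naber \cite{CN})}
The isometry group of $X$ is a Lie group. In particular, the identity component $G_0$ is open in $G$.
\end{claim}

For an isometry $g$ of a pointed proper metric space $(Y,y_0)$, put
\[
|g|=\dist(y_0,gy_0),\qquad \|g\|=\sup_{y\in Y}e^{-\dist(y_0,y)}\dist(y,gy).
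\]
The triangle inequality shows that $\|g^{-1}g'\|$ is a left-invariant metric on the isometry group, and that
\begin{equation}
|g|\le\|g\|,\qquad \|sgs^{-1}\|\le e^{|s|}\|g\|.\tag{1.6}
\end{equation}
Points at distance at least $R\ge1$ from $y_0$ contribute at most $(|g|+2R)e^{-R}$ to the supremum. Hence this metric induces the compact-open topology, and $\gamma_i\to g$ implies $\|\gamma_i\|\to\|g\|$.

\section{Proof of Theorem 0.3 assuming Theorem 0.4}

For a sequence of manifolds $M_i$ of diameter at most $d$, let $S_i\subset\Gamma_i$ be the generating sets of Lemma 1.2.

\begin{claim}{Lemma 2.1}
Let $M_i$ be closed $n$-manifolds with $\Ric_{M_i}\ge-(n-1)$ and $\diam(M_i)\le d$. After passing to a subsequence, there are a number $K$ and symmetric sets $1\in T_i\subset S_i$, consisting of elements with $|\gamma|<\mu$, such that $H_i=\langle T_i\rangle$ is normal in $\Gamma_i$ and $S_i$ meets at most $K$ cosets of $H_i$.
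\end{claim}

\begin{proof}
Pass to a limit $(X,x,G)$. By Theorem 1.5 there is $0<\delta<\min\{\mu,d\}$ such that $G_0$ contains every $g\in G$ with $\|g\|\le\delta$. Put
\[
\eta=e^{-3d}\delta,\qquad T_i=\{\gamma\in\Gamma_i:\ \|\gamma\|<\eta\}.
\]

We claim that, for large $i$, the group $H_i$ contains every $\gamma\in\Gamma_i$ with $\|\gamma\|\le\delta$. Otherwise, along a subsequence, there are $\gamma_i\notin H_i$ with $\|\gamma_i\|\le\delta$ and $\gamma_i\to g\in G_0$. Since $G_0$ is connected, $g=g_1\cdots g_m$ with all $\|g_j\|<\eta$. Choose $\gamma_{ij}\in\Gamma_i$ with $\gamma_{ij}\to g_j$. For large $i$, the set $T_i$ contains each $\gamma_{ij}$. It also contains $(\gamma_{i1}\cdots\gamma_{im})^{-1}\gamma_i$, which tends to $1$. Thus $\gamma_i\in H_i$, a contradiction.

By the claim and (1.6), $sT_is^{-1}\subset H_i$ for all $s\in S_i$. So $H_i$ is normal.

Elements of different cosets of $H_i$ satisfy $\|\gamma^{-1}\gamma'\|\ge\eta$. Let $K$ be the largest cardinality of an $\eta$-separated subset of the compact set $\{g\in G:|g|\le3d\}$. If $S_i$ met $K+1$ cosets for infinitely many $i$, their representatives in $S_i$ would subconverge to such a subset with $K+1$ elements.
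\end{proof}

\begin{claim}{Proposition 2.2}
For all $n$ and $d>0$ there is $\epsilon(n,d)>0$ such that the following holds for every closed $n$-manifold $M$ with $\Ric_M\ge-(n-1)$, $\diam(M)\le d$ and $h(M)<\epsilon(n,d)$. There are a subgroup $\Gamma_0$ of finite index in $\pi_1(M)$ and a normal subgroup $N$ of $\Gamma_0$ such that

\noindent{\rm(2.2.1)} $N\subset Z_k(\Gamma_0)$ for some $k$;

\noindent{\rm(2.2.2)} $\Gamma_0/N$ is finitely presented and has vanishing algebraic entropy.
\end{claim}

\begin{proof}
Otherwise there is a sequence of counterexamples $M_i$ with $h(M_i)\to0$. By (1.2.2), $h_w(\Gamma_i,S_i)\to0$. Take $K$, $T_i$ and $H_i$ from Lemma 2.1.

Let $\bar S_i$ be the image of $S_i$ in $\Lambda_i=\Gamma_i/H_i$. By (1.2.1), $\Lambda_i$ is presented by the generators $S_i$, the relations $ab=c$ holding in $S_i$, and the relations $t=1$ for $t\in T_i$. All of these follow from equalities $ab=c$ that hold in $\bar S_i$. So $\Lambda_i$ is presented by the partial multiplication table of $\bar S_i$. Since $|\bar S_i|\le K$, only finitely many tables occur, and $h_w(\Lambda_i,\bar S_i)$ takes only finitely many values. As it tends to $0$,
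\begin{equation}
h_w(\Lambda_i,\bar S_i)=0\quad\text{for large $i$.}\tag{2.3}
\end{equation}

By Theorem 1.4, $H_i$ has Hirsch length at most $n$ and has a normal nilpotent subgroup of index at most $C!$. Let $N_i$ be a normal nilpotent subgroup of $H_i$ of least index. By (1.3.2) it contains all the others. Hence it is characteristic in $H_i$, and so normal in $\Gamma_i$. The torsion-free rank of $N_i/[N_i,N_i]$ is at most $n$. By (1.1), $N_i$ is generated by its elements in $T_i^{\ell}\subset S_i^{\ell}$, where $\ell=2\cdot C!$. For large $i$,
\[
h_w(\Gamma_i,S_i^{\ell})=\ell\,h_w(\Gamma_i,S_i)<c(n).
\]
So Theorem 0.4 applies to $(\Gamma_i,S_i^{\ell},N_i)$ and gives a subgroup $\Gamma_0$ of finite index in $\Gamma_i$ that satisfies (2.2.1) with $N=N_i$.

The group $\Gamma_i/N_i$ is finitely presented, because $\Gamma_i$ is and $N_i$ is finitely generated. Its entropy vanishes by (2.3), because $H_i/N_i$ is finite. Both properties pass to the subgroup $\Gamma_0/N_i$ of finite index. Thus $M_i$ is not a counterexample for large $i$.
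\end{proof}

\begin{proof}[Proof of Theorem 0.3]
Suppose that Problem 0.1 has a positive answer, and let $M$, $\Gamma_0$ and $N$ be as in Proposition 2.2. By (2.2.2) and (1.3.1), $\Gamma_0/N$ has a nilpotent subgroup $\Gamma'/N$ of finite index. By (2.2.1), $N\subset Z_k(\Gamma_0)\cap\Gamma'\subset Z_k(\Gamma')$. Hence $\Gamma'/Z_k(\Gamma')$ is nilpotent, and so is $\Gamma'$. Since $\Gamma'$ has finite index in $\pi_1(M)$, Conjecture 0.2 holds.

For the converse we argue as in \cite{CRX}. Assume Conjecture 0.2, and let $\Gamma$ be finitely presented with vanishing entropy. Then $\Gamma=\pi_1(M)$ for some closed smooth $4$-manifold $M$ \cite[Theorem 5.1.1]{CZ}. Choose any metric, scale it so that $\Ric_M\ge-3$, and let $d$ be its diameter. By (1.2.2), $h(M)=0<\epsilon(4,d)$. So $\Gamma$ is virtually nilpotent, and it has at most polynomial growth by (1.3.1).
\end{proof}

\section{Proof of Theorem 0.4}

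Put
\[
q=(3n)^{n^2},\qquad L=2qn^2,\qquad c(n)=\frac{\ln2}{L+1}.
\]
The group $A=N/[N,N]$ is finitely generated, and $A/\Tor(A)\cong\Z^r$ with $r\le n$. Conjugation defines a homomorphism $\rho:\Gamma\to\GL(r,\Z)$. Let
\[
\Gamma_1=\{\gamma\in\Gamma:\ \rho(\gamma)\equiv I \pmod{3n}\}.
\]
This subgroup has index at most $q$, so by (1.1) it is generated by $T=\Gamma_1\cap S^{2q}$. If $r=0$, then $\Gamma_1=\Gamma$ and only Step 4 is needed.

\medskip
\noindent\textbf{Step 1.} \emph{If $\gamma\in S^L$, then $|\tr\rho(\gamma)|<2n$.}

Otherwise $\rho(\gamma)$ has an eigenvalue $\lambda$ with $|\lambda|\ge2$. A left eigenvector gives a nonzero homomorphism $\phi:N\to(\mathbb C,+)$ with $\phi(\gamma\alpha\gamma^{-1})=\lambda\phi(\alpha)$ for all $\alpha\in N$. Since $N\cap S$ generates $N$, we can fix $\alpha\in N\cap S$ with $\phi(\alpha)\ne0$. For $a_0,\dots,a_{m-1}\in\{0,1\}$, consider
\[
w=\alpha^{a_0}\gamma\,\alpha^{a_1}\gamma\cdots\alpha^{a_{m-1}}\gamma\in S^{(L+1)m}.
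\]
Then $w\gamma^{-m}\in N$ and $\phi(w\gamma^{-m})=\phi(\alpha)\sum_ja_j\lambda^j$. These $2^m$ numbers are distinct, because $|\lambda|^j>1+|\lambda|+\dots+|\lambda|^{j-1}$ for every $j\ge1$. So $|S^{(L+1)m}|\ge2^m$ for all $m$, which contradicts $h_w(\Gamma,S)<c(n)$.

\medskip
\noindent\textbf{Step 2.} \emph{If $\gamma\in T^{n^2}$, then $\tr\rho(\gamma)=r$.}

The integer $\tr\rho(\gamma)-r$ is divisible by $3n$, since $\gamma\in\Gamma_1$. As $T^{n^2}\subset S^L$, Step 1 shows that its absolute value is less than $2n+r\le3n$.

\medskip
\noindent\textbf{Step 3.} \emph{The group $\rho(\Gamma_1)$ consists of unipotent matrices.}

Let $V_j$ be the affine span of $\rho(T^j)$ in the space of real $r\times r$ matrices. Then $\{I\}=V_0\subset V_1\subset\cdots$, and $V_{j+1}$ is the affine span of $\rho(T)V_j$. So the sequence is constant as soon as two consecutive terms agree. The dimensions are at most $n^2$, so $V_{n^2}$ contains all of $\rho(\Gamma_1)$. By Step 2, the trace equals $r$ on $V_{n^2}$. Thus $\tr\rho(\gamma)^j=r$ for all $\gamma\in\Gamma_1$ and all $j\ge1$. By Newton's identities, $\rho(\gamma)$ has the same characteristic polynomial as $I$.

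\medskip
\noindent\textbf{Step 4.} \emph{Let $\Gamma_0$ consist of the elements of $\Gamma_1$ that act trivially on $\Tor(A)$. Then $N\subset Z_k(\Gamma_0)$ for some $k$.}

The subgroup $\Gamma_0$ has finite index because $\Tor(A)$ is finite. It contains $N$ because $N$ acts trivially on $A$. Write $A$ additively. Let $A_0=A$, and let $A_{j+1}$ be generated by the elements $\gamma a-a$ with $\gamma\in\Gamma_0$ and $a\in A_j$. By Step 3 and (1.3.3), any product of $r$ matrices $\rho(\gamma)-I$ with $\gamma\in\Gamma_0$ is zero. Hence $A_r\subset\Tor(A)$ and $A_{r+1}=0$.

In $A^{\otimes m}$, let $F_t$ be the sum of the images of $A_{j_1}\otimes\dots\otimes A_{j_m}$ over $j_1+\dots+j_m\ge t$. Then $F_0=A^{\otimes m}$, $F_{mr+1}=0$, and $\Gamma_0$ acts trivially on each $F_t/F_{t+1}$. By (1.3.4), the images of the $F_t$ filter the $m$-th lower central quotient of $N$ in the same way. Since $N$ is nilpotent, we obtain a finite series from $N$ to $1$ whose terms are normal in $\Gamma_0$ and on whose factors $\Gamma_0$ acts trivially. If it has $k$ factors, then $N\subset Z_k(\Gamma_0)$. \qed

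\section{Proof of Theorem 0.5}

\begin{claim}{Lemma 4.1 (\cite[Lemma 3.1]{Zh})}
Let $Z$ be a central subgroup of a finitely generated group $\Gamma$. If $\Gamma/Z$ has vanishing algebraic entropy, then so does $\Gamma$.
\end{claim}

\begin{proof}
Let $S$ be a finite generating set of $\Gamma$, let $\bar S$ be its image in $\Gamma/Z$, and fix $j\ge1$. Choose a set $F\subset\Gamma$ of representatives for $\bar S^j$, and a finite set $E\subset Z$ with $S^j\subset FE$. Since $E$ is central, $S^{jm}\subset F^mE^m$ and $|E^m|\le(m+1)^{|E|}$. Letting $m\to\infty$ gives $h_w(\Gamma,S)\le\frac1j\ln|\bar S^j|$. The right side tends to $0$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 0.5]
Take $\epsilon(n,d)$ from Proposition 2.2, and suppose that $h(M)<\epsilon(n,d)$. The group $\Gamma_0/Z_k(\Gamma_0)$ is a quotient of $\Gamma_0/N$, so its entropy vanishes. Applying Lemma 4.1 $k$ times along the upper central series shows that the entropy of $\Gamma_0$ vanishes. Hence so does that of $\pi_1(M)$, and $h(M)=0$ by (1.2.2).
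\end{proof}

\begin{note}{Remark 4.2}
By Theorem 0.5, Conjecture 0.2 holds whenever $\pi_1(M)$ belongs to a class of groups in which vanishing entropy implies virtual nilpotency. Elementary amenable groups \cite{Ch} and linear groups \cite{Ti} form such classes, so this recovers \cite[Theorem 0.8]{CRX}.
\end{note}

\end{document}
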